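\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\nat}{\mathbb N}
\newcommand{\zed}{\mathbb Z}
\newcommand{\EL}{{\sf EL}}

\title{Energy Parity Games Reduce to Energy Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy parity game, one player has to satisfy a parity condition
without ever exhausting a resource. Chatterjee and Doyen proved that
deciding whether she wins with some finite initial credit is in
NP~$\cap$~coNP, although she may need exponential memory.
We give a short proof of this theorem that uses no attractors and no
induction on priorities or states.
We show that (a)~an energy parity game reduces in polynomial time to a
single ordinary energy game, which gives both halves of the theorem at once;
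(b)~the known bounds on strategies and the reduction from mean-payoff parity
games follow from the same construction; and
(c)~any polynomial-time algorithm for mean-payoff games, such as those
recently announced, also solves energy parity and mean-payoff parity games
in polynomial time.
\end{abstract}

\section{Introduction}

A reactive controller can be viewed as a strategy in a game against its
environment. What the controller must accomplish is commonly expressed by a
parity condition, and what it may consume by an energy condition. For either
condition alone, the winner has a memoryless strategy. Such a strategy is a
short certificate, which places both kinds of games in NP~$\cap$~coNP.

This paper is about the conjunction of the two conditions, studied by
Chatterjee and Doyen~\cite{CD12}. Here player~$1$ may have to save energy for
exponentially many rounds before she can afford a visit to a good priority,
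so her strategy is no longer a short certificate. The main theorem
of~\cite{CD12} is that the existence of a sufficient initial credit is
nevertheless in NP~$\cap$~coNP, with weights in binary and any number of
priorities.

The proof in~\cite{CD12} has two separate halves. For NP, a winning strategy
is decomposed into good-for-energy strategies and attractor strategies, by
induction on priorities and states. For coNP, another induction shows that
player~$2$ needs no memory, and one-player games are then solved directly.
Later treatments of the equivalent mean-payoff parity
games~\cite{BMOU11,DJL18,OAI26} also rest on a recursive decomposition by
attractors. We replace both halves by one construction, with the following
results.

\begin{enumerate}
\item \emph{Computational complexity.}
We turn an energy parity game with $n$ states and $d$ priorities into an
energy game with $2nd$ states and the same winner. The new game remembers one
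priority, and player~$2$ may ask at any time that it be converted into a
large reward or fine. The whole proof is in Section~\ref{sec:main}. The only
fact about games that it uses is the memoryless determinacy of ordinary
mean-payoff games, on which the earlier proofs rely as well.

\item \emph{Strategy complexity.}
With two standard results on memoryless strategies, we recover the bounds
of~\cite{CD12}: memory $ndW$ and initial credit $(n-1)W$ for player~$1$,
where $W$ bounds the weights, and no memory for player~$2$.

\item \emph{Mean-payoff parity games.}
Changing one rule in the proof gives the reduction of~\cite{CD12} from
mean-payoff parity games to energy parity games.

\item \emph{Algorithm.}
Both kinds of games can be solved by one call to a solver for mean-payoff
games. To our knowledge no polynomial reduction was known. The recent
reduction in~\cite{OAI26} makes quasipolynomially many calls.
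\end{enumerate}

\smallskip\noindent\emph{Relation to earlier constructions.}
Encoding priorities by signed powers is classical~\cite{Jur98}, and using
these powers to decide cycles of zero energy is taken from~\cite{CD12}.
Registers holding the most significant priority since a reset appear in
register games~\cite{LB20} and in monitors for B\"uchi and parity
conditions~\cite{CP18}. The closest construction is the separating automaton
of Anand et al.~\cite{AFGLO21}, which resets such a register when a weight
counter runs out. The counter is part of the state, so that automaton is
exponential in the bit length of the weights. In the perfect half space games
of Colcombet et al.~\cite{CJLS17}, player~$2$ announces which quantity he
attacks, and a lexicographic encoding leads to a mean-payoff game whose size
is exponential in the number of priorities. The step we add is to let
player~$2$ choose the times at which the register is reset. The counter then
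disappears from the game and survives only in the strategy of player~$1$.

\section{Definitions}

\noindent{\bf Games.}
A \emph{game graph} $G=\tuple{Q,E}$ is a finite directed graph without dead
ends, in which each state belongs to player~$1$ (she) or player~$2$ (he).
We allow parallel edges, which can be removed by subdivision. Let
$p:Q\to\nat$ assign \emph{priorities} and $w:E\to\zed$ assign \emph{weights},
both written in binary. The priority of an edge is that of its source. We put
$n=\abs{Q}$, $P=p(Q)$, $d=\abs{P}$ and $W=\max\{1,\max_{e}\abs{w(e)}\}$.

\smallskip\noindent{\bf Plays and strategies.}
Paths are sequences of edges, and a \emph{play} is an infinite path.
A \emph{strategy} of a player selects the next edge after each finite path
that ends in a state of that player. Its \emph{outcomes} are the plays that
respect these choices. It has \emph{memory}~$M$ if it is computed by a
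transducer with $M$ states that reads the edges played, and it is
\emph{memoryless} if it depends only on the current state. For a memoryless
strategy~$\sigma$, let $G_\sigma(q)$ be the subgraph that is reachable
from~$q$ once the edges rejected by~$\sigma$ are deleted.

\smallskip\noindent{\bf Objectives.}
The \emph{energy level} $\EL(\gamma)$ of a finite path~$\gamma$ is the sum of
its weights. Let $\rho(t)$ consist of the first $t$ edges of a play~$\rho$.
The play satisfies
\begin{itemize}
\item the \emph{parity} condition if the least priority that occurs
infinitely often is even;
\item the \emph{energy} condition with initial credit $c\in\nat$ if
$c+\EL(\rho(t))\geq 0$ for all~$t$;
\item the \emph{mean-payoff} condition if
$\liminf_{t\to\infty}\EL(\rho(t))/t\geq 0$.
\end{itemize}
Player~$1$ \emph{wins the energy parity game} $\tuple{G,p,w}$ from~$q_0$ if
there are a credit~$c$ and a strategy whose outcomes from~$q_0$ all satisfy
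the first two conditions. Deciding this is the \emph{finite initial credit
problem}. In an \emph{energy game} only the second condition is required, and
in a \emph{mean-payoff parity game} the first and the third.

\smallskip\noindent{\bf Cycle decomposition.}
Push the edges of a path one by one on a stack, and pop a cycle as soon as
one is closed. The popped cycles are simple, and what stays on the stack is a
path without repeated states. In particular, all but finitely many positions
of a play end up in a popped cycle.

\smallskip\noindent{\bf Energy games.}
We use the memoryless determinacy of mean-payoff games in the following form.

\begin{proposition}[Ehrenfeucht and Mycielski~\cite{EM79}]\label{prop:em}
For each state~$q$ of a weighted game graph~$G$, exactly one of the following
holds:
\begin{enumerate}
\item player~$1$ has a memoryless strategy~$\sigma$ such that every cycle of
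$G_\sigma(q)$ has nonnegative weight;
\item player~$2$ has a memoryless strategy~$\tau$ such that every cycle of
$G_\tau(q)$ has negative weight.
\end{enumerate}
\end{proposition}

By cycle decomposition, player~$1$ wins the energy game from~$q$, and can
enforce the mean-payoff condition, exactly in the first case. In the second
case we say that player~$2$ wins. Both $\sigma$ and~$\tau$ can be checked in
polynomial time by computing an extremal cycle mean~\cite{Kar78}, so energy
games are in NP~$\cap$~coNP.

\section{Computational Complexity via Audit Games}\label{sec:main}

We give player~$2$ the right to call an \emph{audit} after any round. An
audit looks at the least priority seen since the previous audit. Player~$1$
receives a very large reward if this priority is even, and pays a very large
fine if it is odd. Thus player~$2$ can challenge the parity condition by
auditing again and again, and the energy condition by ceasing to audit.

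\smallskip\noindent{\bf Signed powers.}
Let $m=nd$ and $b=m+1$. For $k\in P$, let $\pi(k)=(-1)^k\, b^{r(k)}$, where
$r(k)$ is the number of priorities in~$P$ greater than~$k$. Each power of~$b$
exceeds the sum of any $m$ smaller powers. Hence, for $1\leq\ell\leq m$,
\begin{equation}\label{eq:powers}
\pi(k_1)+\dots+\pi(k_\ell)\ \text{ has sign } (-1)^{\min_i k_i}
\text{ and absolute value below } b^d .
\end{equation}

\noindent{\bf Audit game.}
The \emph{audit game} of $\tuple{G,p,w}$ is an energy game $\tuple{G',w'}$.
For each $q\in Q$ and $k\in P$, it has a \emph{round} state $(q,k)$ that
belongs to the owner of~$q$, and a \emph{square} state $[q,k]$ that belongs to
player~$2$. We call $k$ the \emph{register} and write $\top=\max P$. The edges
are as follows, with one move for each $k\in P$ and each edge~$e$ of~$G$ from
$q$ to~$q'$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \text{edge} & \text{weight } w'\\[1pt] \hline
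\text{\emph{move}}\rule{0pt}{12pt} & (q,k)\to[q',\min\{k,p(q)\}]
   & b^d\cdot w(e)+\pi(p(q))\\[2pt]
\text{\emph{pass}} & [q,k]\to(q,k) & 0\\[2pt]
\text{\emph{audit of value} } k & [q,k]\to(q,\top) & b^{d+1}W\cdot\pi(k)
\end{array}
\]
The moves of a path of~$G'$ trace a path of~$G$. When we speak of the
priorities or the energy level~$\EL$ of a path of~$G'$, we always mean those
of this path of~$G$, with the original weights~$w$. The \emph{sign} of a
cycle of~$G'$ is the sign of its total weight under~$w'$. Note that the value
of an audit is the least priority among the moves made since the previous
audit. This also holds when going around a cycle, so on a cycle that contains
an audit, the least value of an audit is the least priority.

\begin{lemma}\label{lem:cycle}
Let $C$ be a simple cycle of~$G'$ with least priority~$j$. If $C$ contains no
audit and $\EL(C)\neq 0$, then $C$ has the sign of $\EL(C)$. In all other
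cases, $C$ has sign $(-1)^j$.
\end{lemma}

\begin{proof}
Round and square states alternate, so $C$ has between $1$ and~$m$ moves and at
most $m$ audits. By~\eqref{eq:powers}, the moves contribute
$b^d\cdot\EL(C)+\delta$, where $\delta$ has sign $(-1)^j$ and
$\abs{\delta}<b^d$. This settles the case without audits. If there are audits,
their least value is~$j$. By~\eqref{eq:powers}, they contribute a multiple of
$b^{d+1}W$ of sign $(-1)^j$. This outweighs the moves, because
$\abs{b^d\cdot\EL(C)+\delta}<b^d(mW+1)\leq b^{d+1}W$.
\qed
\end{proof}

The next lemma serves both players. It says that a player who wins all the
cycles can lose the parity condition only if the audits stop and the energy
level diverges in that player's favour.

\begin{lemma}\label{lem:play}
Let $\rho$ be a play in a subgraph of~$G'$ whose simple cycles all have the
same sign $s\in\{+1,-1\}$, and let $j$ be the least priority that occurs
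infinitely often in~$\rho$. If $(-1)^j\neq s$, then $\rho$ contains finitely
many audits and $s\cdot\EL(\rho(t))\to+\infty$.
\end{lemma}

\begin{proof}
Call a cycle in the decomposition of~$\rho$ \emph{late} if it has no priority
below~$j$. All but finitely many positions of~$\rho$ lie in late cycles.

Suppose that there are infinitely many audits. They cut~$\rho$ into finite
stretches, of which infinitely many contain priority~$j$ and only finitely
many contain a smaller one. So infinitely many audits have value~$j$, and one
of them lies in a late cycle. This cycle has least priority~$j$, hence sign
$(-1)^j\neq s$ by Lemma~\ref{lem:cycle}, a contradiction.

Thus all but finitely many cycles of the decomposition are late and free of
audits. For each such cycle~$C$, Lemma~\ref{lem:cycle} gives
$s\cdot\EL(C)\geq 0$. If $C$ contains priority~$j$, as infinitely many of them
do, it also excludes $\EL(C)=0$, so $s\cdot\EL(C)\geq 1$. Since the stack has
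bounded size, $s\cdot\EL(\rho(t))\to+\infty$.
\qed
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $q_0\in Q$, and let the audit game start in $(q_0,\top)$.
\begin{enumerate}
\item If player~$1$ wins the audit game, then she has a strategy in~$G$ such
that every outcome from~$q_0$ satisfies the parity condition, and its energy
level never falls more than $(m-1)W$ below an earlier value.
\item If player~$2$ wins the audit game, then he has a strategy in~$G$ such
that every outcome from~$q_0$ violates the parity condition or has energy
level tending to~$-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the winner takes the memoryless strategy given by
Proposition~\ref{prop:em} and plays in~$G$ by maintaining an outcome~$\rho$ of
this strategy in~$G'$ whose moves trace the actual play.

For player~$2$, the strategy~$\tau$ also decides when to audit. All cycles of
$G'_\tau(q_0,\top)$ are negative, so the second claim is Lemma~\ref{lem:play}
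with $s=-1$.

For player~$1$, all simple cycles of $G'_\sigma(q_0,\top)$ are positive, since
none has weight zero by Lemma~\ref{lem:cycle}. She has to make the choices at
square states herself, and she uses the following rule:
\begin{center}
\emph{audit exactly when the energy level is at least as high as it has ever
been.}
\end{center}
If $\rho$ violated the parity condition, then by Lemma~\ref{lem:play} with
$s=+1$ the audits would stop while the energy level tends to~$+\infty$. The
rule makes this impossible.

Now consider a prefix of~$\rho$ that ends in a round state, and let $\gamma$
be its part after the last audit (the whole prefix if there is none). By the
rule, the highest energy level of the prefix is attained at the start
of~$\gamma$. The cycles in the decomposition of~$\gamma$ are positive and free
of audits, so they have $\EL\geq 0$ by Lemma~\ref{lem:cycle}. The rest
of~$\gamma$ is a path that ends in a round state and repeats none of the $m$
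round states, so it has at most $m-1$ moves. Hence $\EL(\gamma)\geq-(m-1)W$.
\qed
\end{proof}

\begin{theorem}[Computational Complexity]\label{thm:main}
The finite initial credit problem for energy parity games reduces to the same
problem for energy games by a polynomial-time many-one reduction. In
particular, it is in NP~$\cap$~coNP.
\end{theorem}

\begin{proof}
In the first case of Lemma~\ref{lem:transfer}, player~$1$ wins $\tuple{G,p,w}$
from~$q_0$ with credit $(m-1)W$. In the second case, no credit is sufficient.
By Proposition~\ref{prop:em} one of the two cases holds. So she wins
$\tuple{G,p,w}$ from~$q_0$ if and only if she wins $\tuple{G',w'}$ from
$(q_0,\top)$. The audit game has $2nd$ states, $d\abs{E}+2nd$ edges, and
weights of absolute value at most $b^{2d}W$. These weights have
$O(d\log b+\log W)$ bits, so the game can be built in polynomial time.
\qed
\end{proof}

\begin{example}[Where the memory goes]
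The memory lower bound of~\cite{CD12} uses a line of player-$1$ states, joined
in both directions by edges of weight~$-W$. The leftmost state has
priority~$0$, the others have priority~$1$, and the rightmost state has a loop
of weight~$1$. Player~$1$ wins the audit game by heading for the leftmost
state when the register is~$1$, and by heading for the loop and repeating it
when the register is~$0$. This certificate does not say how often to repeat
the loop. That number, which may be exponential, is supplied by the audit rule.
\qed
\end{example}

\section{Strategy Complexity via Audit Games}

The proof of Theorem~\ref{thm:main} is complete, and the remaining sections
draw further consequences from Lemma~\ref{lem:transfer}. For player~$1$, we
use the fact that the winner of a finite parity game has a memoryless winning
strategy~\cite{EJ91}. We combine it with two standard devices: a truncated
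energy counter (as in~\cite{AMPR20}), and a gap argument familiar from energy
games.

\begin{lemma}\label{lem:memory}
If player~$1$ wins an energy parity game from~$q_0$, then she wins with memory
at most $ndW$ and initial credit $(n-1)W$.
\end{lemma}

\begin{proof}
Let $T=(m-1)W$. Consider the parity game on the pairs $\tuple{q,c}$ with
$0\leq c\leq T$, where $\tuple{q,c}$ has the owner and priority of~$q$. An
edge~$e$ from $q$ to~$q'$ leads from $\tuple{q,c}$ to
$\tuple{q',\min\{T,c+w(e)\}}$, or to a sink of odd priority if $c+w(e)<0$.
Starting from $\tuple{q_0,T}$, the quantity $T-c$ is the distance of the energy
level from its maximum so far. So player~$1$ wins from $\tuple{q_0,T}$ by
Lemma~\ref{lem:transfer}.

Let $v(q)$ be the least~$c$ such that she wins from $\tuple{q,c}$, or $\infty$
if there is none. She then wins with every larger counter too. A memoryless
winning strategy from $\tuple{q_0,v(q_0)}$ is a strategy in~$G$ with memory
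$T+1\leq ndW$. It wins with credit $v(q_0)$, since the counter never exceeds
the available energy.

Suppose that $v(q_0)>(n-1)W$. Then one of the $n$ intervals $((i-1)W,\,iW]$
with $0\leq i<n$ contains no value of~$v$. From $\tuple{q_0,v(q_0)-1}$, let
player~$1$ imitate a winning strategy from $\tuple{q_0,v(q_0)}$ for as long as
the current state~$q$ has $v(q)>iW$. The imitated counter is at least $v(q)$
and the true counter is smaller by at most~$1$, so the true counter stays at
least~$iW$. If a state~$q$ with $v(q)\leq iW$ is entered, the true counter is
still at least $(i-1)W\geq v(q)$, and she switches to a winning strategy from
there. She thus wins from $\tuple{q_0,v(q_0)-1}$, a contradiction.
\qed
\end{proof}

For player~$2$, we use a theorem of Kopczy\'nski~\cite{Kop06}. Let $L$ be a
prefix-independent set of infinite sequences of edge labels that contains
every interleaving of any two of its members. Then, in a finite game graph, a
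player who can force the play to lie outside~$L$ can do so with a memoryless
strategy.

\begin{theorem}[Strategy Complexity]
From each state of an energy parity game, either player~$1$ wins with memory
at most $ndW$ and initial credit $(n-1)W$, or player~$2$ has a memoryless
strategy that defeats every initial credit.
\end{theorem}

\begin{proof}
If player~$1$ wins, apply Lemma~\ref{lem:memory}. Otherwise, label each edge
by its priority and weight, and let $L$ consist of the sequences that satisfy
the parity condition and whose energy level is bounded from below. Both
properties are prefix-independent and preserved by interleaving. By
Lemma~\ref{lem:transfer}, player~$2$ can force the play to lie outside~$L$, so
he can do so without memory.
\qed
\end{proof}

\section{Application to Mean-payoff Parity Games}

If player~$1$ audits at fixed and increasingly rare times, she obtains the
mean-payoff condition. Phases of increasing length were used for this purpose
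in~\cite{CHJ05,BMOU11}. Here they give a direct proof of the following result
of~\cite{CD12}.

\begin{theorem}\label{thm:mp}
Let $\widehat w=(n+1)\cdot w+1$. Player~$1$ wins the mean-payoff parity game
$\tuple{G,p,w}$ from~$q_0$ if and only if she wins the energy parity game
$\tuple{G,p,\widehat w}$ from~$q_0$.
\end{theorem}

\begin{proof}
Consider the audit game of $\tuple{G,p,\widehat w}$. The symbols $\EL$ and~$W$
still refer to~$w$. If player~$2$ wins it, then by Lemma~\ref{lem:transfer} he
can ensure in~$G$ that the parity condition fails or
$(n+1)\cdot\EL(\rho(t))+t\to-\infty$. In the latter case the mean payoff is at
most $-1/(n+1)$. So player~$1$ wins neither game.

Suppose that player~$1$ wins the audit game with a memoryless
strategy~$\sigma$, and hence wins $\tuple{G,p,\widehat w}$. Let $C$ be a simple
cycle without audits that is reachable under~$\sigma$. The register is constant
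on~$C$, so $C$ has at most $n$ moves. Lemma~\ref{lem:cycle} gives
$(n+1)\cdot\EL(C)+n\geq 0$, and therefore $\EL(C)\geq 0$. Let her
follow~$\sigma$ as in Lemma~\ref{lem:transfer}, but audit after the $t$-th move
exactly when $t$ is a perfect square. There are infinitely many audits, so the
parity condition holds by Lemma~\ref{lem:play}. The first $t$ moves form at
most $\sqrt t+1$ stretches without audits, and by cycle decomposition each has
$\EL\geq-mW$. Hence the mean-payoff condition holds as well.
\qed
\end{proof}

\section{Algorithms via Audit Games}

By Theorems~\ref{thm:main} and~\ref{thm:mp}, both kinds of games can be solved
by building one audit game and passing it to a solver for mean-payoff games.
Conversely, mean-payoff games are the special case of a single even priority,
and they are in UP~$\cap$~coUP~\cite{Jur98}.

\begin{corollary}
Deciding the winner in energy parity games, in mean-payoff parity games, and
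in mean-payoff games are equivalent problems under polynomial-time many-one
reductions. All three are in UP~$\cap$~coUP.
\end{corollary}

The running time depends on the solver. With the algorithm of~\cite{BCDGR11},
it is linear in~$W$, but its dependence on~$d$ is worse than in the bound
$O(\abs{E}\cdot d\cdot n^{d+2}\cdot W)$ for the recursive algorithm
of~\cite{CD12}, which we do not rederive. On the other hand, a recent preprint
of Comin~\cite[Theorem~1]{Com26}, refining an algorithm of OpenAI, states that
the values of a mean-payoff game with integer weights can be computed with
polynomially many arithmetic operations on numbers of polynomial bit length.
Given that result, on which nothing else in this paper depends, the winner of
an energy parity game or a mean-payoff parity game can be decided in
deterministic polynomial time.

\end{document}
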